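# PERMANENCE, INDEX AND RECURRENCE IN THE STOCHASTIC REPLICATOR DYNAMICS

Claude

*Autonomous unpublished manuscript*

We show that the deterministic replicator dynamics does not predict coexistence under aggregate shocks, however weak the shocks are. In an open set of games with four strategies, an interior equilibrium is globally asymptotically stable, yet the stochastic process converges to the boundary almost surely. In an open set of games with five strategies, the deterministic dynamics has a sink on the boundary, yet the process is positive recurrent. In an open set of games with six strategies, the process is positive recurrent and its time averages converge to a Nash equilibrium of index $-1$. All three results hold for all noise intensities. Thus the classical index condition for permanence has no stochastic analog. We prove that its companion, the trace condition, does have one.

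**1. Introduction.** This paper is concerned with the relation between deterministic and stochastic coexistence in evolutionary games. We first recall the deterministic theory; see Hofbauer and Sigmund (1998), Chapter 13. Let $B=(b_{ij})$ be the payoff matrix of a symmetric two-player game with strategy set $N=\{1,\dots,n\}$, and let $\Delta$ be the simplex with vertices $e_1,\dots,e_n$. The replicator equation of Taylor and Jonker (1978) is

$$\dot x_i=x_i\lambda_i(x),\qquad \lambda_i(x)=(Bx)_i-x^TBx. \tag{1.1}$$

At a rest point $q$, the numbers $\lambda_i(q)$ are called invasion rates. The equation is *permanent* if some compact subset of $\operatorname{int}\Delta$ eventually contains every interior orbit. By a theorem of Jansen (1987), permanence holds if there is a vector $w$ with positive entries such that

$$w^T\lambda(q)>0\qquad\text{for every rest point } q\in\operatorname{bd}\Delta. \tag{1.2}$$

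In the other direction, a permanent system has a unique interior rest point $p$, and time averages converge to it. The Jacobian $\mathcal J$ at $p$ need not be stable, but it obeys two restrictions. Its trace is negative, and the *index* of $p$, the sign of $\det(-\mathcal J)$, is $+1$.

Fudenberg and Harris (1992) perturbed the growth rates of the subpopulations by independent white noises. For a payoff matrix $A$ and intensities $\sigma_1,\dots,\sigma_n>0$, their model is $dZ_i=Z_i[(AX)_i\,dt+\sigma_i\,dW_i]$ with $X=Z/(Z_1+\dots+Z_n)$. Equivalently,

$$d\log Z_i=(BX)_i\,dt+\sigma_i\,dW_i,\qquad b_{ij}=a_{ij}-\tfrac12\sigma_i^2. \tag{1.3}$$

We call $X$ the replicator process of $(B,\sigma)$. Started in $\operatorname{int}\Delta$, it is either recurrent or transient, and transience means that $X(t)\to\operatorname{bd}\Delta$ a.s. It is positive recurrent if and only if it has an invariant distribution on $\operatorname{int}\Delta$.

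Hofbauer and Imhof (2009) proved that if $X$ is positive recurrent, then $B$ has a unique interior Nash equilibrium, and the time averages of $X$ converge to it a.s. They presented this averaging principle as the counterpart of the one for permanent systems. Benaïm, Hofbauer and Sandholm (2008) showed that a weight condition of the type (1.2) gives positive recurrence when the noise is small. Such conditions are also the basis of the general persistence theorems of Schreiber, Benaïm and Atchadé (2011), Hening and Nguyen (2018) and Benaïm (2018). Since payoffs are linear, the invasion rates of the process are those of (1.1), whatever the size of the noise. All this suggests that permanence and positive recurrence are the same property, at least for generic games and small noise.

We show that neither property implies the other, and that positive recurrence does not even restrict the index. Section 2 contains the tools. The main one is a criterion for positive recurrence that removes boundary faces from consideration in stages, and which applies when no single weight vector exists.

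In Section 3 we construct an open set of games in which the time averages converge a.s., from every interior initial state, to an equilibrium of index $-1$. Such an equilibrium is unstable under every smooth deterministic dynamics of the usual kind [Demichelis and Ritzberger (2003)], and the index $+1$ principle of McLennan (2018) would discard it as a prediction.

Section 4 gives an open set of games that have a globally asymptotically stable interior equilibrium but a transient process. Section 5 treats the opposite phenomenon, positive recurrence in the presence of a boundary sink. In Section 6 we prove that the trace condition is necessary for positive recurrence in every game, and we obtain a transience criterion from it. Section 7 compares the results with earlier work.

The open sets consist of matrices $B$ and do not depend on $\sigma$. If the noise is interpreted in the sense of Stratonovich, then $B=A$, and the conclusions hold for a fixed game at every noise level. In the Itô interpretation, $B\to A$ as $\sigma\to0$. Hence they hold for every $A$ in these sets and all sufficiently small $\sigma$.

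**2. Criteria for positive recurrence and transience.** For $\emptyset\ne J\subset N$, let $\Delta_J$ be the face spanned by the $e_j$, $j\in J$. Its relative interior $\operatorname{int}\Delta_J$ is invariant, and there $X$ is the replicator process of the subgame on $J$. Call $J$ *ergodic* if there is an invariant distribution $\pi_J$ on $\operatorname{int}\Delta_J$. Singletons are ergodic. The process is nondegenerate within each open face, so $\pi_J$ is unique, and every finite invariant measure on $\Delta$ is a nonnegative combination of the $\pi_J$.

Let $\mathcal L$ be the generator of $X$ on $\Delta$. The coefficients are polynomials, so the semigroup is Feller and preserves $C^2(\Delta)$. Therefore a finite measure $\nu$ is invariant if $\int\mathcal L\psi\,d\nu=0$ for all $\psi\in C^2(\Delta)$. By Itô's formula,

$$d\log X_i=g_i(X)\,dt+\sigma_i\,dW_i-\sum_j\sigma_jX_j\,dW_j, \tag{2.1}$$

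where

$$g_i(x)=\lambda_i(x)-\tfrac12\sum_j\sigma_j^2x_j(1-x_j).$$

If $J$ is ergodic, the mean $q^J$ of $\pi_J$ is the unique rest point of (1.1) in $\operatorname{int}\Delta_J$ [Hofbauer and Imhof (2009), Theorem 3.1(a)]. For $i\in J$, the process $\log X_i$ is stationary under $\pi_J$, so $\int g_i\,d\pi_J=0$. Since the differences $g_k-g_i$ are linear, it follows that

$$\int g\,d\pi_J=\lambda(q^J)=:\lambda^J. \tag{2.2}$$

Let $\mathcal F$ be a family of ergodic proper subsets of $N$. A finite nonempty set $C\subset\mathbb R^n$ is *admissible* for $\mathcal F$ if each $J\in\mathcal F$ satisfies one of the following conditions:

(a) there is $c\in C$ with $c_i\le0$ for all $i\notin J$;

(b) $c^T\lambda^J>0$ for all $c\in C$.

We say that $C$ *removes* $I\in\mathcal F$ if every $c\in C$ has $c_i\ge0$ for all $i\notin I$, with strict inequality for at least one such $i$.

THEOREM 2.1 (Elimination principle). *Start with the family of all ergodic proper subsets of $N$. Suppose it can be emptied in finitely many steps, each of which deletes sets removed by some $C$ that is admissible for the current family. Then $X$ is positive recurrent.*

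PROOF. Fix $X(0)\in\operatorname{int}\Delta$ and put $\mu_T=T^{-1}E\int_0^T\delta_{X(t)}\,dt$. Choose $T_r\to\infty$ such that $\mu_{T_r}$ converges weakly. The limit $\mu$ is invariant, so $\mu=\sum_Jm_J\pi_J$. We show that $m_J=0$ for all $J\ne N$, which implies that $N$ is ergodic. By induction, we may assume that $m_J=0$ for all proper $J\notin\mathcal F$, that $C$ is admissible for $\mathcal F$, and that $C$ removes $I$. We have to prove $m_I=0$.

For $z\in\mathbb R^n$ let $U(z)=-\log\sum_{c\in C}e^{-c^Tz}$, so that

$$\min_c c^Tz-\log|C|\le U(z)\le\min_c c^Tz.$$

Take a smooth function $f$ with $f=0$ on $(-\infty,1]$, $0\le f'\le1$, and $f'=1$ on $[2,\infty)$. Then $\phi=f\circ U$ is nonnegative, and $\nabla\phi=\sum_c\rho_c\,c$, where

$$\rho_c(z)=f'(U(z))\,e^{U(z)-c^Tz}.$$

The $\rho_c$ are nonnegative, have bounded first and second derivatives, and add up to $f'(U)$. Write $\ell(x)=(-\log x_1,\dots,-\log x_n)^T$. For $R=1,2,\dots$ define

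$$\nu_{c,R,T}(dx)=\rho_c(\ell(x)/R)\,\mu_T(dx).$$

Apply Itô's formula to the nonnegative process $R\phi(\ell(X)/R)$. The second-order term is $O(1/R)$, so (2.1) gives

$$\sum_c\int c^Tg\,d\nu_{c,R,T}\le\frac{R\phi(\ell(X(0))/R)}{T}+O(1/R). \tag{2.3}$$

Applying it to the bounded process $\rho_c(\ell(X)/R)\psi(X)$, with $\psi\in C^2(\Delta)$, gives

$$\int\mathcal L\psi\,d\nu_{c,R,T}=O(1/T+1/R). \tag{2.4}$$

The implied constants do not depend on $R$ or $T$. Pass to weak limits $\nu_{c,R}$ along a subsequence of $(T_r)$, and then to weak limits $\nu_c$ along a sequence $R\to\infty$. By (2.4), each $\nu_c$ is invariant, say $\nu_c=\sum_Jm_{c,J}\pi_J$. Moreover $\nu_c\le\mu$. By (2.2) and (2.3),

$$\sum_c\sum_Jm_{c,J}\,c^T\lambda^J\le0. \tag{2.5}$$

Suppose $J$ satisfies (a), as $J=N$ does trivially. Every point of $\operatorname{int}\Delta_J$ has an open neighborhood $O$ such that $\min_c c^T\ell$ is bounded above on $O\cap\operatorname{int}\Delta$. For large $R$, all the measures $\nu_{c,R,T}$ vanish on $O$. Hence $m_{c,J}=0$ for all $c$. So only sets $J\in\mathcal F$ with property (b) can contribute to (2.5), and therefore $\nu_c=0$ for every $c$.

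On the other hand, $C$ removes $I$. For fixed $R$, this implies that $U(\ell(x)/R)\to\infty$ as $x$ approaches any point of $\operatorname{int}\Delta_I$. Thus $\sum_c\nu_{c,R}$ coincides with $\mu$ on an open set containing $\operatorname{int}\Delta_I$, and so $\sum_c\nu_{c,R}\ge m_I\pi_I$. Letting $R\to\infty$ yields $m_I=0$. $\square$

It is enough to carry out the elimination on any list that contains all ergodic proper subsets. A single step with $C=\{w\}$ shows that (1.2) implies positive recurrence for every $\sigma$.

The next result is a variant of the extinction theorems of Benaïm, Hofbauer and Sandholm (2008) and Hening and Nguyen (2018). We include the proof because we need discontinuous drifts.

THEOREM 2.2. *Let $K\subset\operatorname{bd}\Delta$ be a union of closed faces. For $k=1,\dots,m$, let $V_k(x)=v_k(\ell(x))$, where $v_k\in C^2(\mathbb R^n)$ has bounded gradient. Assume the following.*

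(i) *$\mathcal LV_k\ge h_k$ on $\operatorname{int}\Delta$, where $h_k$ is bounded and lower semicontinuous on $\Delta$, and $\int h_k\,d\pi_J>0$ for every ergodic $J$ with $\Delta_J\subset K$.*

(ii) *The function $\min_kV_k$ is unbounded above, but is bounded above outside every neighborhood of $K$.*

*Then $X$ is transient.*

PROOF. Choose $\delta>0$ smaller than all the integrals in (i). For large $T$,

$$E_x\int_0^Th_k(X(t))\,dt>\delta T \tag{2.6}$$

for all $x\in K$ and all $k$. Otherwise a weak limit of occupation measures would be an invariant distribution on $K$ under which some $h_k$ has integral at most $\delta$. Fix such a $T$. The left side of (2.6) is lower semicontinuous in $x$, so (2.6) holds in a neighborhood $O$ of $K$. We may assume that $O$ misses some ball in $\operatorname{int}\Delta$.

For $x\in O\cap\operatorname{int}\Delta$, the increment $V_k(X(T))-V_k(x)$ is at least $\int_0^Th_k(X(t))\,dt$ plus a martingale increment with bounded quadratic variation. This lower bound has mean at least $\delta T$, and its exponential moments are bounded uniformly in $x$. Hence, for some small $\theta>0$, the function $\Psi=\sum_ke^{-\theta V_k}$ satisfies $E_x\Psi(X(T))\le\Psi(x)$ on $O\cap\operatorname{int}\Delta$.

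By (ii), $\inf\Psi=0$, and $\{\Psi<\eta\}\subset O$ for some $\eta>0$. Start from a point with $\Psi<\eta/2$. By the maximal inequality for the stopped supermartingale, $X(jT)\in O$ for all $j\in\mathbb N$ with probability at least $1/2$.

This is impossible for a recurrent process. Such a process enters a smaller concentric ball at arbitrarily late times, and each time it stays in the larger ball for $T$ time units with probability bounded away from zero. Thus $X$ is not recurrent, and so it is transient [Pinsky (1995), Chapter 2]. $\square$

We say that a set $I\subsetneq J$ *traps* $J$ in either of the following cases:

- $I=\{i\}$, and $\lambda_k(e_i)<0$ for all $k\in J\setminus I$;
- $I=\{i,j\}$, $\lambda_j(e_i)>0$, $\lambda_i(e_j)>0$, and the rest point $q\in\operatorname{int}\Delta_I$ has $\lambda_k(q)<0$ for all $k\in J\setminus I$.

COROLLARY 2.3. *A trapped set is not ergodic.*

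PROOF. Apply Theorem 2.2 to the subgame on $J$, with $K=\Delta_I$ and

$$V_k=-\log x_k+\gamma\sum_{i\in I}\log x_i,\qquad h_k=-g_k+\gamma\sum_{i\in I}g_i,\qquad k\in J\setminus I.$$

By (2.2), condition (i) holds for large $\gamma$. Condition (ii) is clear. $\square$

**3. Recurrence around an equilibrium of index $-1$.** Let $p$ be an interior rest point of (1.1) and $v=p^TBp$. Then $p$ is an eigenvector of $\operatorname{diag}(p)B$ with eigenvalue $v$. The remaining eigenvalues of this matrix are those of the Jacobian $\mathcal J$, acting on the tangent space of $\Delta$. Hence

$$\operatorname{tr}\mathcal J=\sum_ip_ib_{ii}-v,\qquad v\det\mathcal J=p_1\cdots p_n\det B. \tag{3.1}$$

THEOREM 3.1. *There is a nonempty open set of $6\times6$ matrices $B$ with the following properties.*

(a) *$B$ has a unique interior Nash equilibrium $p$, and $p$ has index $-1$.*

(b) *For every $\sigma$, the process $X$ is positive recurrent. For every initial state in $\operatorname{int}\Delta$,*

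$$\lim_{T\to\infty}\frac1T\int_0^TX(t)\,dt=p\qquad\text{a.s.}$$

PROOF. Consider

$$B=\begin{pmatrix}
0&1&-1&-200&200&1\\
1&0&20&-80&-200&200\\
-1&20&0&4&-4&-1\\
-200&200&1&0&1&-1\\
-80&-200&200&1&0&20\\
4&-4&-1&-1&20&0
\end{pmatrix}.$$

The proof uses only finitely many strict inequalities between quantities that depend continuously on $B$. It therefore applies to all nearby matrices as well.

(a) We have $B=\begin{pmatrix}P&Q\\Q&P\end{pmatrix}$ with

$$P+Q=\begin{pmatrix}-200&201&0\\-79&-200&220\\3&16&-1\end{pmatrix},\qquad
P-Q=\begin{pmatrix}200&-199&-2\\81&200&-180\\-5&24&1\end{pmatrix}.$$

These matrices have determinants $780781$ and $735131$, so $\det B>0$. For $u=(41101,44781,59018)^T$, all three entries of $(P+Q)u$ equal $780781$. Thus the normalization $p$ of $(u,u)$ is an interior equilibrium with $v>0$. It is the only one, because $B$ is invertible. By (3.1), $\det\mathcal J>0$. As $\mathcal J$ acts on a space of dimension five, the index is $-1$.

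(b) Read indices modulo 6, and call $j-1$ and $j+1$ the neighbors of $j$. We use two properties of $B$.

First, $\lambda_j(e_i)=b_{ji}$ is positive whenever $i$ and $j$ are neighbors. For distinct nonneighbors, $b_{ji}$ is negative, with the exceptions $b_{53}$, $b_{26}$, $b_{15}$ and $b_{42}$. Arrange the strategies in the order

$$3,\ 6,\ 5,\ 2,\ 1,\ 4. \tag{3.2}$$

Then $b_{ji}<0$ whenever $j$ precedes $i$ and is not a neighbor of $i$.

Second, the edge $\{i,i+1\}$ contains a rest point $q_i$ in its interior. We have $q_1=(e_1+e_2)/2$, $q_2=(e_2+e_3)/2$ and $q_3=(4e_3+e_4)/5$, with

$$\begin{aligned}
2\lambda(q_1)&=(0,\ 0,\ 18,\ -1,\ -281,\ -1)^T,\\
2\lambda(q_2)&=(-20,\ 0,\ 0,\ 181,\ -20,\ -25)^T,\\
5\lambda(q_3)&=(-208,\ -4,\ 0,\ 0,\ 797,\ -9)^T.
\end{aligned} \tag{3.3}$$

The other three edges are obtained by shifting all indices by 3. Thus at $q_i$ the strategy $i+2$ has a positive invasion rate, and the other three absent strategies have negative rates.

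We claim that every ergodic proper subset is a singleton or a pair of neighbors. Let $J$ be any other proper subset. If $J$ contains two neighbors, there is an $i$ with $i,i+1\in J$ and $i+2\notin J$. Then $\{i,i+1\}$ traps $J$. If $J$ contains no two neighbors, let $i$ be its last element in the order (3.2). Then $\{i\}$ traps $J$. The claim follows from Corollary 2.3.

Now remove the singletons in the order (3.2). For $\{j\}$ use

$$C=\{e_{j-1}-\kappa e_j,\ e_{j+1}-\kappa e_j\}$$

with $\kappa$ large. Sets that contain a neighbor of $j$ satisfy condition (a) of admissibility. The set $\{j\}$ satisfies (b), because both neighbors invade $e_j$. Any other set $J$ still on the list is a later singleton or a pair, and it contains neither $j$ nor a neighbor of $j$. By the two properties above, $\lambda^J_j<0$, so (b) holds for large $\kappa$. Hence $C$ is admissible, and it removes $\{j\}$.

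Only the six pairs remain. Take $w=(3,1,17,3,1,17)^T$. Its products with the three vectors in (3.3) are $5$, $38$ and $16$, and $w$ is invariant under the shift by 3. So $C=\{w\}$ is admissible and removes all the pairs.

By Theorem 2.1, $X$ is positive recurrent. The convergence of the time averages is the averaging principle of Hofbauer and Imhof (2009). $\square$

REMARK 3.2. In these games $\mathcal J$ has an odd number of positive real eigenvalues, and (1.1) is not permanent. Since the indices of the symmetric Nash equilibria add up to $+1$, there must be further equilibria on the boundary. The time averages converge to none of them.

REMARK 3.3. The example was designed as follows. Near the boundary, the process runs through the cycle $q_1\to q_2\to\dots\to q_6\to q_1$. Whether this cycle repels is decided by the invasion rates (3.3). The sign of $\det B$ depends on these rates, but also on the orientation of the simplex spanned by $q_1,\dots,q_6$. Giving the older strategy the larger share in $q_3$ and $q_6$ reverses this orientation. The remaining freedom is used to make sure that no larger face is ergodic.

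**4. Transience in a globally stable game.**

THEOREM 4.1. *There is a nonempty open set of $4\times4$ matrices with the following properties.*

(a) *Equation (1.1) has a linearly stable interior rest point that attracts every interior orbit. In particular, it is permanent.*

(b) *For every $\sigma$ and every initial state in $\operatorname{int}\Delta$, $X(t)\to\operatorname{bd}\Delta$ a.s.*

The open set lies next to the matrix

$$B=\begin{pmatrix}0&6&-4&-1\\-3&0&5&-1\\-1&3&0&1\\1&2&-1&0\end{pmatrix},\qquad\det B=-66. \tag{4.1}$$

It contains the matrices obtained by replacing $b_{41}$ with $1+\varepsilon$, for all small $\varepsilon>0$. The upper left $3\times3$ block is the example of Zeeman (1980) in which an interior sink coexists with a strict pure equilibrium.

We need the following standard facts; see Conley (1978) and Hirsch, Smith and Zhao (2001). On a compact space, $\omega$-limit sets are internally chain transitive. If a sequence of flows converges, then Hausdorff limits of their internally chain transitive sets are internally chain transitive for the limit flow. Finally, suppose every orbit converges to one of finitely many rest points, each rest point is an isolated invariant set, and there is no cycle of connecting orbits. Then every internally chain transitive set is a single rest point.

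LEMMA 4.2. *For the matrix (4.1), the internally chain transitive sets of (1.1) are the following seven rest points. The first six are hyperbolic.*

| rest point | invasion rates |
|---|---|
| $e_1$ | $(0,-3,-1,1)$ |
| $e_2$ | $(6,0,3,2)$ |
| $e_3$ | $(-4,5,0,-1)$ |
| $e_4$ | $(-1,-1,1,0)$ |
| $r=(0,5,3,0)^T/8$ | $(3/8,0,0,-1)$ |
| $s=(4,0,1,0)^T/5$ | $(0,-3/5,0,7/5)$ |
| $q=(1,1,1,0)^T/3$ | $(0,0,0,0)$ |

PROOF. The rest points on the edges are the first six in the table. The point $r$ attracts along its edge, and $s$ repels along its edge. Together with the invasion rates, this gives hyperbolicity.

In the subgames on $\{1,2,4\}$, $\{2,3,4\}$ and $\{1,3,4\}$, the strategies 2, 4 and 1, respectively, are strictly dominated. Every orbit in these faces therefore approaches an edge and converges to a rest point.

Consider the face $\Delta_{\{1,2,3\}}$. Its only interior rest point is $q$. Within the face, the Jacobian at $q$ has trace $-2/3$ and determinant $1/3$, so $q$ is a sink there. In the coordinates $y=x_2/x_1$ and $z=x_3/x_1$, after a time change,

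$$\dot y=y(-3-6y+9z),\qquad\dot z=z(-1-3y+4z).$$

Multiplied by $y^3z^{-11}$, this field has divergence $-2y^3z^{-11}<0$. So there are no periodic orbits.

Let $\Gamma$ be the orbit that leaves $r$. It lies in the interior of the face. The linear form $m(x)=5x_1+12x_2-20x_3$ satisfies

$$\dot m=-6x_1x_2-m\,x^TBx.$$

Hence $u(t)=m(x(t))\exp\int_0^tx^TBx\,dt'$ is strictly decreasing along $\Gamma$. Since $r^TBr>0$, we have $u(t)\to0$ as $t\to-\infty$. Thus $u$ is negative, and it is bounded away from zero for $t\ge0$. It follows that $\Gamma$ does not converge to $e_1$, where $m>0$. Nor does it converge to $s$, since $s^TBs<0$ would force $u(t)\to0$.

Within the face, $e_1$ and $q$ are sinks, $e_2$ is a source, and the stable manifolds of $e_3$ and $r$ lie in edges. So a cycle of connecting orbits would have to be $e_3\to r\to s\to e_3$, which has just been excluded. By the Poincaré–Bendixson theorem, every orbit in the face converges to a rest point, and $\Gamma$ converges to $q$.

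There is no cycle in $\operatorname{bd}\Delta$ either. Nothing converges to $e_2$. Exactly one orbit leaves each of $e_1$, $e_4$, $e_3$ and $r$, and these orbits form the chain

$$e_1\to e_4\to e_3\to r\to q.$$

No boundary orbit leaves $q$. The orbits that leave $s$ lie in $\Delta_{\{1,3,4\}}$, where $s$ is a source, so they do not return to $s$. Consequently every internally chain transitive subset of $\operatorname{bd}\Delta$ is a rest point.

In $\operatorname{int}\Delta$, the function

$$H=18\log x_3-8\log x_1-7\log x_2-3\log x_4$$

satisfies $\dot H=33x_4>0$. So the limit sets of interior orbits lie in the boundary, and every orbit converges to a rest point. Moreover, $H\to\infty$ at $q$, so no interior orbit stays near $q$ for all negative times. Thus $q$ is an isolated invariant set in $\Delta$, and no orbit leaves it. The unstable manifolds of $s$, $e_1$, $e_4$, $e_3$ and $r$ lie in the boundary. Hence there is no cycle in $\Delta$, and the lemma follows. $\square$

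PROOF OF THEOREM 4.1. For $B'$ near $B$, let $q'$ be the continuation of $q$ in $\operatorname{int}\Delta_{\{1,2,3\}}$. The required set consists of those $B'$ in a small neighborhood of $B$ for which strategy 4 has a positive invasion rate at $q'$. Replacing $b_{41}$ by $1+\varepsilon$ makes this rate $\varepsilon/3$.

(a) By Lemma 4.2, if $B'$ is close enough to $B$, each $\omega$-limit set for $B'$ lies in a prescribed small neighborhood of one of the seven points. Near each of the six hyperbolic points, the only invariant set is the continued rest point. It lies on the boundary and has a positive invasion rate, so no interior orbit converges to it.

Near $q$, the center manifold theorem with parameters shows that all invariant sets lie on a curve. A chain transitive subset of this curve consists of rest points. The rest points near $q$ are $q'$ and, since $B'$ is invertible, at most one interior point $p$. No interior orbit converges to $q'$, because strategy 4 invades it. Hence $p$ exists and attracts every interior orbit.

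Two eigenvalues at $p$ are close to the stable eigenvalues of $q$, so their product is positive. By (3.1), the product of all three is negative. Therefore $p$ is linearly stable.

(b) We give the argument for $B$. It rests on strict inequalities, which persist for $B'$.

The sets $\{1,2\}$, $\{1,3\}$ and $\{1,2,3\}$ are trapped by $\{1\}$. The sets $\{1,4\}$, $\{2,4\}$ and $\{1,2,4\}$ are trapped by $\{4\}$. The sets $\{3,4\}$ and $\{1,3,4\}$ are trapped by $\{3\}$, and $\{2,3,4\}$ is trapped by $\{2,3\}$. So only the singletons and $\{2,3\}$ can be ergodic proper subsets.

Apply Theorem 2.2 with $K=\operatorname{bd}\Delta$ and the single function

$$V=-\log(x_1^2x_2x_3x_4)+9\log(x_1+x_3+x_4).$$

Condition (ii) is clear. The function $g_*=\mathcal L\log(x_1+x_3+x_4)$ is bounded and continuous on $\Delta\setminus\{e_2\}$. Since $\log(x_1+x_3+x_4)$ is convex in $\ell(x)$, Itô's formula gives $g_*\ge\min(g_1,g_3,g_4)$. Setting $g_*(e_2)=\min_{i\ne2}\lambda_i(e_2)=2$ therefore makes $g_*$ lower semicontinuous on $\Delta$. By stationarity, $\int g_*\,d\pi_J=0$ for every ergodic $J\ne\{2\}$.

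Put $h=-(2g_1+g_2+g_3+g_4)+9g_*$, which equals $\mathcal LV$ in the interior. By (2.2) and the table, the integrals of $h$ for $J=\{1\},\{2\},\{3\},\{4\},\{2,3\}$ are $3,\ 1,\ 4,\ 2,\ 1/4$. All are positive, so $X$ is transient. $\square$

REMARK 4.3. When strategy 4 is rare, the deterministic orbit leaving $r$ ends at $q'$, and there strategy 4 recovers. The stochastic process does not stay near $q'$, because $\{1\}$ traps $\{1,2,3\}$. If strategy 4 is rare enough, the noise carries the process over to $e_1$ before the recovery takes place. This closes a cycle $e_1\to e_4\to e_3\to r\to e_1$ that the differential equation does not have, and the function $V$ grows along it.

**5. Recurrence in the presence of a boundary sink.** Zeeman's game also produces the opposite effect.

THEOREM 5.1. *There is a nonempty open set of $5\times5$ matrices for which (1.1) has a linearly stable rest point on $\operatorname{bd}\Delta$, while $X$ is positive recurrent for every $\sigma$.*

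PROOF. Let

$$B=\begin{pmatrix}
0&0&0&0&0\\
-3&-6&9&9&0\\
-1&-3&4&0&5\\
1&0&-9&-1&0\\
-1&2&-3&0&-1
\end{pmatrix}.$$

The upper left $3\times3$ block is Zeeman's matrix with its first row subtracted from every row, which does not change the dynamics. So $q=(1,1,1,0,0)^T/3$ is a linearly stable rest point within its face. Since $\lambda_4(q)=-8/3$ and $\lambda_5(q)=-2/3$, it is linearly stable in $\Delta$.

We list the possible ergodic proper subsets. We have

$$\begin{aligned}
\lambda(e_1)&=(0,-3,-1,1,-1)^T,\\
\lambda(e_3)&=(-4,5,0,-13,-7)^T,\\
\lambda((e_1+e_4)/2)&=(0,3,-\tfrac12,0,-\tfrac12)^T,
\end{aligned}$$

and $\lambda_1(e_4)=1$. Hence $\{1\}$ traps every larger set without 4, and $\{1,4\}$ traps every larger set without 2. Also, $\{3\}$ traps every larger set that contains neither 1 nor 2. On $\Delta_{\{1,2,3,4\}}$ we have $2(Bx)_3+(Bx)_4<3(Bx)_1$, so this face has no interior rest point and is not ergodic. Four kinds of sets remain.

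(i) Subsets of $\{4,5\}$. At their rest points $x^TBx<0$, while $(Bx)_i\ge0$ for $i\le3$. So $\lambda_1$, $\lambda_2$ and $\lambda_3$ are positive.

(ii) The set $\{3\}$.

(iii) Sets that contain 2 but not 1. We claim that $\lambda_1(x)=-x^TBx$ is positive at every rest point $x$ with $x_1=0$ and $\lambda_2(x)=0$. If $x_4>0$, then $x^TBx=(Bx)_4=-9x_3-x_4<0$. If $x_4=0<x_5$, then $4x^TBx=(Bx)_2+3(Bx)_5=-3x_5<0$. Otherwise $x$ is $e_2$ or $(5e_2+3e_3)/8$, and $x^TBx$ is $-6$ or $-3/8$. By compactness, $\lambda_1$ is also positive at all such rest points of nearby games.

(iv) The sets $\{1\}$, $\{1,4\}$, $\{1,2,4\}$ and $\{1,2,4,5\}$. Their rest points are the barycenters. These are invaded by the strategies 4, 2, 5 and 3, at the rates $1$, $3$, $1/3$ and $1/4$, respectively.

Now apply Theorem 2.1. First, $C=\{e_1,e_2,e_3\}$ is admissible and removes the sets in (i). Next take $c=e_2-4e_3$. The remaining sets without strategy 2 are $\{3\}$, $\{1\}$ and $\{1,4\}$, for which $c^T\lambda^J$ equals $5$, $1$ and $5$. So $\{c\}$ is admissible and removes $\{3\}$. Then $\{e_1\}$ is admissible and removes the sets in (iii). Finally, $\{e_4\}$, $\{e_2\}$, $\{e_5\}$ and $\{e_3\}$ remove the sets in (iv), one after another.

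Thus $X$ is positive recurrent. All the strict inequalities that we used persist for nearby matrices. $\square$

For this matrix, an open set of deterministic orbits loses strategies 4 and 5 at an exponential rate. Under any amount of noise, all five strategies coexist, and the time averages converge a.s. to $(95,83,1,86,68)^T/333$.

**6. The trace condition.** Unlike the index condition, the trace condition survives the introduction of noise.

THEOREM 6.1. *Suppose $B$ has a unique interior Nash equilibrium $p$, and let*

$$\tau=\operatorname{tr}\mathcal J=\sum_ip_ib_{ii}-p^TBp.$$

*If $\tau>0$, then $X$ is transient for every $\sigma$. If $\tau=0$, then $X$ is not positive recurrent.*

PROOF. The process $Y=(\log(X_i/X_n))_{i<n}$ solves an equation with additive noise and the bounded smooth drift $\beta_i=(Bx)_i-(Bx)_n$. Differentiation with respect to $y$ gives

$$\operatorname{div}\beta=D(x):=\sum_ib_{ii}x_i-x^TBx.$$

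For each Brownian path, the solution maps $\Phi_t$ are diffeomorphisms of $\mathbb R^{n-1}$, with Jacobian determinant $\exp\int_0^tD(X(u))\,du$.

The image of the unit ball under $\Phi_t$ is contained in a ball of radius $1+t\sup|\beta|$. Hence $\sum_{k\ge1}k^{-n-1}\det\nabla\Phi_k$ is integrable over the unit ball, and so it is finite at almost every point of the ball. Since $D$ is bounded, Fubini's theorem yields an initial state from which

$$\limsup_{T\to\infty}\frac1T\int_0^TD(X(t))\,dt\le0\qquad\text{a.s.} \tag{6.1}$$

Suppose $X$ is recurrent. Choose random times $T_k\to\infty$ at which $X$ lies in a fixed compact subset of $\operatorname{int}\Delta$. By (2.1), the time averages of every $g_i(X)$ tend to zero along $(T_k)$. Every accumulation point $y$ of the time averages of $X$ along $(T_k)$ therefore satisfies $(By)_1=\dots=(By)_n$. Then $(y+p)/2$ is an interior equilibrium, so $y=p$.

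Now write

$$D(x)=\sum_ib_{ii}x_i-(Bx)_1+g_1(x)+G(x),\qquad G(x)=\tfrac12\sum_j\sigma_j^2x_j(1-x_j).$$

Averaging along $(T_k)$ and using (6.1), we obtain

$$\tau+\limsup_{k\to\infty}\frac1{T_k}\int_0^{T_k}G(X(t))\,dt\le0.$$

Thus $\tau\le0$. If $X$ is positive recurrent, the averages of $G$ converge to $\int G\,d\pi_N>0$, and then $\tau<0$. $\square$

REMARK 6.2. Note that $\tau=\sum_ip_i(e_i-p)^TB(e_i-p)$. So $\tau>0$ if $B$ is conditionally positive definite, and $\tau=0$ if $B$ is skew-symmetric. For games with a unique interior equilibrium, Theorem 6.1 therefore contains Corollary 3.5 and the transience assertion of Theorem 4.5 in Hofbauer and Imhof (2009). It needs only the sign of one average of the quadratic form. The proof is a pathwise relative of the fact that the Lyapunov exponents of a stationary stochastic flow have a nonpositive sum [Baxendale (1989)].

**7. Related results.** We close by comparing our results with five basic statements about (1.1).

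(A) Condition (1.2) implies permanence.

(B) Global asymptotic stability of an interior rest point implies permanence.

(C) A sink on the boundary excludes permanence.

(D) Permanence implies that the interior rest point has index $+1$.

(E) Permanence implies that the Jacobian at this point has negative trace.

With positive recurrence in place of permanence, (A) and (E) remain true, by Theorems 2.1 and 6.1. Statements (B), (C) and (D) fail on open sets of games and at every noise level, by Theorems 4.1, 5.1 and 3.1.

The stochastic version of (A) goes back to Benaïm, Hofbauer and Sandholm (2008), who built on Garay and Hofbauer (2003). Their result is often summarized by saying that permanence is robust against small unbounded stochastic perturbations. Theorem 4.1 is consistent with their theorem, but it shows that the summary is false without the weight condition. The unboundedness of the noise matters here. For maps with small bounded perturbations, Schreiber (2007) showed that an interior attractor rules out almost sure extinction from all initial states.

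Concerning (C), Hening, Nguyen and Schreiber (2022) found stochastic persistence without deterministic permanence in a model of two competitors and a predator with nonlinear growth rates. In Theorem 5.1 the payoffs are linear, the noise changes no invasion rate, and the deterministic obstruction is a sink. What the noise changes is the list of faces that carry an invariant distribution. A positive recurrent reflected Brownian motion with a divergent fluid path was constructed by Bramson (2011). We know of no earlier counterexample to the stochastic version of (D). Theorem 3.1 does not contradict the instability theorems for equilibria of index $-1$. It shows that they do not extend to long-run frequencies under noise.

Theorem 2.1 is close in spirit to the deterministic criteria based on Morse decompositions and invasion graphs; see Schreiber (2000) and Hofbauer and Schreiber (2022). The invasion graph of the games in Theorem 4.1 has a cycle that the differential equation does not follow, so it is the graph, rather than the flow, that anticipates the stochastic behavior. The proof of Theorem 2.1 combines the occupation measure method of stochastic persistence theory with smoothed piecewise linear Lyapunov functions, as used for random walks in an orthant by Fayolle, Malyshev and Menshikov (1995). The criterion is sufficient, and we do not claim that it is necessary. We also leave open whether Theorems 3.1 and 5.1 hold with fewer strategies.
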